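\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dmu}{\,\mathrm d\mu}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of convergence of mock Fourier series]
{A short proof of almost everywhere convergence of mock Fourier series for the middle-fourth Cantor measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jorgensen and Pedersen showed that the middle-fourth Cantor measure $\mu_{1/4}$ has an orthonormal basis of exponentials, whose frequencies are the non-negative integers with base-four digits $0$ and $1$. Answering a question of Strichartz, Tang and Wu recently proved that the maximal operator of the corresponding mock Fourier series is of weak type $(1,1)$, so that the series of every $f\in L^1(\mu_{1/4})$ converges to $f$ almost everywhere. We give a short, self-contained proof of their theorem, with weak-type constant $45$. One stopping argument, applied to a positive majorant of the whole Dirichlet kernel, replaces the family of shifted maximal operators, the mean-zero decompositions and the summation of weak-type estimates used in the earlier proofs.
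\end{abstract}

\maketitle

\section{Introduction}

Let $0<\rho<1$. The law $\mu_\rho$ of the series $\sum_{j\ge1}\pm\rho^j$, with independent fair signs, is called a {\it Bernoulli convolution}. The case $\rho=1/4$ is the middle-fourth Cantor measure, whose support is
\[
T=\Biggl\{\sum_{j=1}^\infty x_j4^{-j}:\ x_j\in\{-1,1\}\Biggr\}.
\]

A probability measure $\nu$ on $\R$ is {\it spectral}, with {\it spectrum} $\Lambda$, when the functions $e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\nu)$. Jorgensen and Pedersen~\cite{JP98} showed that the singular measures $\mu_{1/q}$, with $q\ge4$ an even integer, are spectral. By a theorem of Dai~\cite{Dai12}, no other singular Bernoulli convolution is. The {\it canonical spectrum} of $\mu_{1/4}$ found in \cite{JP98} is
\[
\Lambda_4=\bigcup_{n\ge1}\Lambda_4^{(n)},\qquad
\Lambda_4^{(n)}=\Biggl\{\sum_{j=0}^{n-1}c_j4^j:\ c_j\in\{0,1\}\Biggr\}.
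\]
For $f\in L^1(\mu_{1/4})$, put $\widehat f(\lambda)=\int f(y)e^{-2\pi i\lambda y}\,\mathrm d\mu_{1/4}(y)$. The partial sums of the {\it mock Fourier series} of $f$, and their maximal operator, are
\begin{equation}\label{eq:Sn}
S_nf(x)=\sum_{\lambda\in\Lambda_4^{(n)}}\widehat f(\lambda)e^{2\pi i\lambda x},
\qquad S^\ast f(x)=\sup_{n\ge1}|S_nf(x)|.
\end{equation}

These series were introduced by Strichartz~\cite{Str00,Str06}. He showed that $S_nf\to f$ uniformly when $f$ is continuous, and in norm when $f\in L^p(\mu_{1/4})$ with $1\le p<\infty$. Such results depend on the spectrum: for $17\Lambda_4$ there are divergence examples, due to Dutkay, Han and Sun~\cite{DHS14} and to Pan and Ai~\cite{PA22}. Strichartz also obtained almost everywhere convergence on $L^1(\mu_{1/q})$ for the canonical spectra with even $q\ge6$. The remaining case $q=4$, raised in \cite[p.~341]{Str06}, was settled by Tang and Wu~\cite{TW26}.

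The purpose of this paper is to give a simpler proof of their theorem, which we state with an explicit constant.

\begin{thm}[{cf.\ \cite[Theorem~1.3]{TW26}}]\label{thm:main}
For every $f\in L^1(\mu_{1/4})$ and every $\alpha>0$,
\begin{equation}\label{eq:weak}
\mu_{1/4}\bigl(\{x:S^\ast f(x)>\alpha\}\bigr)\le\frac{45}{\alpha}\,\|f\|_{L^1(\mu_{1/4})}.
\end{equation}
Moreover, $S_nf(x)\to f(x)$ as $n\to\infty$ for $\mu_{1/4}$-almost every $x\in T$.
\end{thm}

The proof in \cite{TW26} starts from a kernel estimate of Strichartz and then takes three steps. First, $S^\ast$ is dominated by an infinite series of maximal operators, the $r$-th of which is built from flips of the last $r$ digits of a cylinder. Second, each of these is shown to have weak-type norm $O(r)$, by martingale convergence and a Calder\'on--Zygmund decomposition into a bounded function and mean-zero pieces. Third, a summation lemma adds up the weak-type bounds. Ai, Jiang and Lei~\cite{AJL26} extended the theorem to scaled two-digit spectra by the same three steps, with a finer kernel estimate. We know of no other proof.

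We bypass these steps. Strichartz's bound can be written as a product $K_n(x,y)$ over the first $n$ digits, and independence of the digits then gives its integrals at once (Section~2). To estimate $S_nf$, we remove the cylinders {\it of level at most $n$} on which the average of $|f|$ is large. What is left contributes a bounded amount, because $K_n$ sees only averages of level $n$. A removed cylinder of level $k$ enters only for $n\ge k$, and its effect outside itself decays geometrically in $n-k$, so we can simply sum over $n$ (Section~3). Since the removed set depends on $n$, no cancellation is needed. The proof uses no martingale theorem, no earlier convergence result for $S_n$, and not even the completeness of the exponentials.

The selection of cylinders with large average goes back to Calder\'on and Zygmund~\cite{CZ52}. Deducing a maximal inequality from kernel integrals outside the selected sets is also a classical idea; see Z\'o's lemma~\cite{Zo76} and Schipp's quasi-local operators in Walsh analysis~\cite{SWS90}. Our contribution is the observation that a positive form of this idea applies directly to the whole kernel $K_n$.

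\textbf{Notation.} From now on $\mu$ stands for $\mu_{1/4}$, and $\|\cdot\|_1$ is the norm of $L^1(\mu)$. Empty products equal $1$.

\section{A product majorant and its cylinder integrals}

\subsection{Digits and cylinders}

A point $x\in T$ determines its digits $x_j\in\{-1,1\}$, and under $\mu$ these are independent fair signs. For $n\ge0$, the {\it cylinder of level $n$} containing $x$ is
\[
I_n(x)=\{y\in T:\ y_j=x_j\ \text{for}\ 1\le j\le n\}.
\]
It has measure $2^{-n}$. Any two cylinders are nested or disjoint.

\subsection{The Dirichlet kernel and its majorant}

Let $n\ge1$. By \eqref{eq:Sn},
\[
S_nf(x)=\int_T D_n(x-y)f(y)\dmu(y),\qquad
D_n(s)=\prod_{j=1}^{n}\bigl(1+e^{2\pi i4^{j-1}s}\bigr).
\]
For $x,y\in T$, let $\ell=\ell_n(x,y)$ be the largest $m\in\{0,\dots,n\}$ such that $y\in I_m(x)$, and define
\[
K_n(x,y)=2^{\ell}\prod_{j=\ell+1}^{n}w_j,\qquad
w_j=w_j(x,y)=
\begin{cases}
1/2,& x_j=y_j,\\
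\pi/3,& x_j\ne y_j.
\end{cases}
\]
The kernel $K_n$ is symmetric and depends only on the first $n$ digits of $x$ and $y$.

\begin{lem}\label{lem:kernel}
For all $x,y\in T$ and $n\ge1$, we have $|D_n(x-y)|\le K_n(x,y)$.
\end{lem}

\begin{proof}
For $j\ge0$ put
\[
r_j=\sum_{m\ge1}(x_{j+m}-y_{j+m})4^{-m},\qquad u_j=\tfrac32|r_j|\in[0,1].
\]
Since $4^j(x-y)\equiv r_j\pmod 1$, we have $|D_n(x-y)|=F_1\cdots F_n$, where $F_j=2|\cos(\pi r_{j-1})|\le2$.

If $x_j=y_j$, then $r_{j-1}=r_j/4$, so $u_{j-1}F_j\le u_j/2$. If $x_j\ne y_j$, then $r_{j-1}=\pm\frac12+r_j/4$, so
\begin{equation}\label{eq:mismatch}
F_j=2|\sin(\pi r_j/4)|\le\tfrac{\pi}{3}u_j.
\end{equation}
Thus in both cases
\begin{equation}\label{eq:step}
u_{j-1}F_j\le w_ju_j.
\end{equation}
Now $F_1\cdots F_\ell\le2^\ell$, which settles the case $\ell=n$. If $\ell<n$, apply \eqref{eq:mismatch} with $j=\ell+1$ and then \eqref{eq:step} with $j=\ell+2,\dots,n$ in turn. This gives $F_{\ell+1}\cdots F_n\le w_{\ell+1}\cdots w_n\,u_n$, and $u_n\le1$.
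\end{proof}

\subsection{Integration over cylinders}

\begin{lem}\label{lem:mass}
For all $x\in T$, $n\ge1$ and $0\le k\le n$,
\begin{align}
\int_T K_n(x,y)\dmu(y)&\le5,\label{eq:mass}\\
\int_{T\setminus I_k(x)}K_n(x,y)\dmu(y)&\le4\,(4/5)^{n-k}.\label{eq:tail}
\end{align}
\end{lem}

\begin{proof}
For fixed $x$, the weight $w_j$ depends only on $y_j$ and has mean $p=\frac14+\frac\pi6<\frac45$. By independence, for $0\le m\le n$,
\begin{equation}\label{eq:shell}
\int_{\{y:\,\ell_n(x,y)=m\}}K_n(x,y)\dmu(y)
\le2^m\int_{I_m(x)}\prod_{j=m+1}^nw_j\dmu(y)=p^{\,n-m}.
\end{equation}
Summing over $m\le n$ gives \eqref{eq:mass}, and summing over $m<k$ gives \eqref{eq:tail}.
\end{proof}

\begin{rem}
These estimates are known; we have only shortened their derivation. Multiplied out, $K_n$ is the bound of \cite[Lemma~2.1]{TW26}, which comes from Strichartz~\cite{Str06}, and $p$ is the ratio in \cite[Proposition~3.1]{TW26}. A tail bound like \eqref{eq:tail} appears in \cite[Proposition~3.1]{AJL26}, where it serves to prove uniform convergence. We use it for that purpose in Section~4, but first we show that it also yields the maximal inequality.
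\end{rem}

\section{Domination outside the heavy cylinders}

\begin{prop}\label{prop:domination}
Let $f\in L^1(\mu)$ and $t>0$. There are a Borel set $B\subseteq T$ and a Borel function $H:T\to[0,\infty]$ such that
\[
\mu(B)\le\frac{\|f\|_1}{t},\qquad
S^\ast f\le5t+H\ \text{ on }T,\qquad
\int_{T\setminus B}H\dmu\le20\,\|f\|_1.
\]
\end{prop}

\begin{proof}
Call a cylinder $I$ {\it heavy} if $\int_I|f|\dmu>t\mu(I)$. Let $B$ be the union of all heavy cylinders, and $B_n$ the union of those of level at most $n$. The maximal heavy cylinders are disjoint and cover $B$, so $\mu(B)\le\|f\|_1/t$.

The set $T\setminus B_n$ is a union of cylinders of level $n$. None of them is heavy, and $K_n(x,\cdot)$ is constant on each. Hence, by \eqref{eq:mass},
\[
\int_{T\setminus B_n}K_n(x,y)|f(y)|\dmu(y)\le t\int_{T\setminus B_n}K_n(x,y)\dmu(y)\le5t.
\]
Lemma~\ref{lem:kernel} therefore gives $S^\ast f\le5t+H$, where
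\[
H(x)=\sum_{n\ge1}\int_{B_n}K_n(x,y)|f(y)|\dmu(y).
\]

Fix $y\in B$, and let $k$ be the least level at which $I_k(y)$ is heavy. Then $I_k(y)\subseteq B$, and $y\in B_n$ only if $n\ge k$. By \eqref{eq:tail} and the symmetry of $K_n$,
\[
\sum_{n\ge1:\ y\in B_n}\ \int_{T\setminus B}K_n(x,y)\dmu(x)\le\sum_{n\ge k}4\,(4/5)^{n-k}=20.
\]
Multiply by $|f(y)|$ and integrate over $y\in B$. By Tonelli's theorem, the left-hand side becomes $\int_{T\setminus B}H\dmu$, which proves the last inequality.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:domination} with $t=\alpha/15$. If $S^\ast f(x)>\alpha$, then $H(x)>2\alpha/3$. By Markov's inequality,
\[
\mu\bigl(\{S^\ast f>\alpha\}\bigr)
\le\mu(B)+\frac{3}{2\alpha}\int_{T\setminus B}H\dmu
\le\frac{15+30}{\alpha}\,\|f\|_1.
\]
This is \eqref{eq:weak}.

Convergence follows by the usual density argument. A non-zero $\lambda\in\Lambda_4$ is an odd multiple of some $4^m$ with $m\ge0$, so the factor $j=m+1$ vanishes in
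\[
\int_Te^{-2\pi i\lambda y}\dmu(y)=\prod_{j\ge1}\cos(2\pi\lambda4^{-j}).
\]
Thus $S_n1=1$. Let $\varphi$ be a step function, that is, a function constant on each cylinder of some level $k\ge1$. For $n\ge k$ and $x\in T$, Lemma~\ref{lem:kernel} and \eqref{eq:tail} give
\begin{align*}
|S_n\varphi(x)-\varphi(x)|
&=\biggl|\int_{T\setminus I_k(x)}D_n(x-y)\bigl(\varphi(y)-\varphi(x)\bigr)\dmu(y)\biggr|\\
&\le8\,(4/5)^{n-k}\max|\varphi|,
\end{align*}
which tends to $0$. Hence $\limsup_n|S_nf-f|\le S^\ast(f-\varphi)+|f-\varphi|$. By \eqref{eq:weak} and Markov's inequality,
\[
\mu\Bigl(\Bigl\{\limsup_{n\to\infty}|S_nf-f|>2\alpha\Bigr\}\Bigr)\le\frac{46}{\alpha}\,\|f-\varphi\|_1.
\]
Step functions are uniformly dense in $C(T)$, and so dense in $L^1(\mu)$. The left-hand side is therefore zero for every $\alpha>0$, which means that $S_nf\to f$ almost everywhere.
\end{proof}

We end with two remarks that are not needed for the proof.

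\begin{rem}
Proposition~\ref{prop:domination} cannot be replaced by a pointwise bound $S^\ast f\le C\,Mf$, where $Mf(x)=\sup_k2^k\int_{I_k(x)}|f|\dmu$. Fix $n$, and let $x=1/3$, whose digits all equal $1$. For $0\le m<n$, let $z_m=x-\frac23\,4^{-m}$; its first $m$ digits are $1$ and the others are $-1$. The last $n-m$ factors of $D_n(x-z_m)$ have modulus $1$, so
\[
|D_n(x-z_m)|\ge c\,2^m,\qquad c=\prod_{j\ge1}\cos\bigl(\tfrac{2\pi}{3}4^{-j}\bigr)>0.
\]
Choose $\varepsilon_m$ of modulus one with $\varepsilon_mD_n(x-z_m)>0$, and for $N\ge n$ put $f_N=\sum_{m<n}\varepsilon_m2^{N-m}\mathbf 1_{I_N(z_m)}$. Then $Mf_N\le2$ on $I_n(x)$, whereas $\lim_{N}S_nf_N(x)\ge cn$. Since $S_nf_N$ is continuous, for large $N$ we have $S^\ast f_N>\frac{cn}{4}Mf_N$ on a set of positive measure.
\end{rem}

\begin{rem}
The proof of \eqref{eq:weak} uses only that the majorant is symmetric, depends on the first $n$ digits, and satisfies \eqref{eq:shell}. If $p^{\,n-m}$ is replaced there by non-negative numbers $\beta_{n-m}$, the constants $5$ and $20$ in Proposition~\ref{prop:domination} become $\sum_{r\ge0}\beta_r$ and $\sum_{r\ge1}r\beta_r$. So the condition $\sum_r r\beta_r<\infty$ suffices for weak type $(1,1)$, while the summation lemma used in \cite{TW26,AJL26} asks for $\sum_r\sqrt{r\beta_r}<\infty$.
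\end{rem}

\end{document}
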